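\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Random zero sets from centered Gaussian maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Naor and Ren proved that a finite metric space which embeds quasisymmetrically into a Hilbert space has, at every scale, a random zero set whose spreading near a point is governed by the square root of the logarithm of the volume growth at that point. We give a short proof of their theorem, including its distributional form. The zero set is a sublevel set of an explicit random function, obtained by taking local maxima of a Gaussian projection, averaging over the radius, and subtracting the expectation. The proof uses no chaining, matchings, nets or duality, and the only theorem that it quotes is the Gaussian concentration inequality.
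\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many embeddings of finite metric spaces are built from the functions $d(\cdot,\cZ)$, where $\cZ$ is a random subset of the space. Their quality is decided by how often $\cZ$ contains a given point while staying far from another. The main theorem of Chang, Naor and Ren~\cite{CNR24} supplies such subsets, with a sharp guarantee, for a large class of spaces. The purpose of this article is to give a simple proof of it. We describe the result informally in Section~\ref{sec:informal} and state it in Section~\ref{sec:statements}. Earlier work and the idea of the proof are discussed in Section~\ref{sec:history}.

\subsection{Informal overview}\label{sec:informal}
Suppose that a finite metric space is drawn on a Euclidean sphere so that nearby points remain close and distant points remain apart. A random hemisphere separates any two distant points with constant probability. It need not do so with any margin, because its boundary may pass between points that are extremely close in the original metric. The method of Arora, Rao and Vazirani~\cite{ARV09} creates a margin by deleting close pairs that straddle a slab around the boundary. The hard part of that method is to show that few points get deleted.

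Here nothing is deleted. We replace the linear functional that defines the hemisphere by a random function that varies slowly in the original metric, and that differs from the linear functional at each point by a small subgaussian error. The set on which this function is nonpositive is the desired zero set.

\subsection{Detailed statements and background}\label{sec:statements}
Let $(\MM,d)$ be a finite metric space. We write $B(x,r)$ for the closed ball of radius $r$ about $x$, and $d(y,\cZ)=\min_{z\in\cZ}d(y,z)$. A measure $\mu$ on $\MM$ is \emph{nondegenerate} if each point $z$ has a positive and finite mass $\mu(z)$. Logarithms are natural, $\|\cdot\|$ is a Hilbert norm, and $S^{n-1}$ is the unit sphere of $\R^n$.

A \emph{modulus} is an increasing function $\eta:[0,\infty)\to[0,\infty)$ with $\lim_{s\to0}\eta(s)=0$. An injection $\f$ from $\MM$ to a Hilbert space is a \emph{modulus-$\eta$ quasisymmetric embedding} if all distinct $x,y,z\in\MM$ satisfy
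\[
\frac{\|\f(x)-\f(y)\|}{\|\f(x)-\f(z)\|}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right).
\]
The following is \cite[Theorem~1]{CNR24}, with explicit values for its universal constants.

\begin{theorem}\label{thm:main}
For every modulus $\eta$ there is $\beta=\beta(\eta)>0$ for which the following holds. Let $(\MM,d)$ be a finite metric space with a modulus-$\eta$ quasisymmetric embedding into a Hilbert space, let $\mu$ be a nondegenerate measure on $\MM$, and let $\tau>0$. Then there is a random nonempty subset $\cZ$ of $\MM$ such that all $x,y\in\MM$ with $d(x,y)\ge\tau$ satisfy
\[
\prob\Bigg[x\in\cZ\quad\text{and}\quad d(y,\cZ)\ge\frac{\beta\tau}{\sqrt{1+\log\frac{\mu(B(y,7\beta\tau))}{\mu(B(y,\beta\tau))}}}\Bigg]\ge\frac{e^{-14}}{10}.
\]
\end{theorem}

In~\cite{CNR24}, Theorem~\ref{thm:main} is derived from a statement with a weaker hypothesis and a stronger conclusion. We prove that statement too. Its hypothesis is the following notion from~\cite{CNR24}.

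\begin{definition}\label{def:qs}
Let $0<s,\e<1$. A metric space $(\MM,d)$ is \emph{$(s,\e)$-quasisymmetrically Hilbertian} if some injection $\f$ from $\MM$ to a Hilbert space satisfies
\begin{equation}\label{eq:qs}
\forall x,y,z\in\MM,\qquad d(x,y)\le s\,d(x,z)\implies\|\f(x)-\f(y)\|\le(1-\e)\|\f(x)-\f(z)\|.
\end{equation}
\end{definition}

\begin{theorem}[distributional form of Theorem~\ref{thm:main}]\label{thm:general}
Let $0<s,\e\le1/2$ and $\beta=s^{11/\e}$. Let $(\MM,d)$ be a finite $(s,\e)$-quasisymmetrically Hilbertian metric space, let $\mu$ be a nondegenerate measure on $\MM$, and let $\tau>0$. Then there is a random nonempty subset $\cZ$ of $\MM$ such that for all $0<\lambda\le1$ and all $x,y\in\MM$ with $d(x,y)\ge\tau$,
\[
\prob\big[x\in\cZ\quad\text{and}\quad d(y,\cZ)\ge\lambda\beta\tau\big]\ge\frac{e^{-13}}{10}\left(\frac{\mu(B(y,7\beta\tau))}{\mu(B(y,\beta\tau))}\right)^{-\lambda^2}.
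\]
\end{theorem}

This contains \cite[Theorem~3]{CNR24}, in which $7$ is replaced by $19$, the constants $11$ and $e^{-13}/10$ are unspecified, and $\lambda\le1/2$. We have not tried to optimize any constant.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:general}]
Choose $0<s\le1/2$ with $\eta(s)\le1/2$. A modulus-$\eta$ quasisymmetric embedding satisfies~\eqref{eq:qs} with $\e=1/2$, since~\eqref{eq:qs} is trivial when two of $x,y,z$ coincide. Apply Theorem~\ref{thm:general}, so that $\beta=s^{22}$. Let $V\ge1$ be the ratio of measures that appears there, and take $\lambda=1/\sqrt{1+\log V}$. Then $V^{-\lambda^2}\ge1/e$.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}
As shown in~\cite{CNR24}, Theorem~\ref{thm:main} and measured descent~\cite{KLMN05} imply that every $n$-point metric space of negative type, and in particular every $n$-point subset of $\ell_1$, embeds into a Hilbert space with distortion $O(\sqrt{\log n})$. It follows that the Goemans--Linial relaxation of Sparsest Cut has integrality gap $O(\sqrt{\log n})$. These bounds are sharp by~\cite{Enf69} and~\cite{NY18}, respectively. Further applications, to observable diameter, average distortion and Lipschitz extension, are given in~\cite{CNR24}. We do not repeat these deductions.

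\section{History and proof overview}\label{sec:history}

Arora, Rao and Vazirani~\cite{ARV09} found large well-separated subsets in metric spaces of negative type by chaining random matchings. Lee~\cite{Lee05} sharpened their analysis, and Naor, Rabani and Sinclair~\cite{NRS05} extended the method to quasisymmetric embeddings. Chawla, Gupta and R\"acke~\cite{CGR08} used reweighting to pass from most pairs of points to all pairs. This led to the random zero sets of Arora, Lee and Naor~\cite{ALN08}, whose guarantee involves $\log|\MM|$ in place of the logarithm of the local growth.

Rothvoss~\cite{Rot16} simplified the chaining argument by organizing it around the expected maxima of a Gaussian projection over neighborhoods; see also~\cite{BS16}. A different way of chaining matchings was recently used by Spalding-Jamieson~\cite{Spa26} to obtain the optimal average distortion of finite Euclidean metrics in the line. These works do not treat local growth.

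The only earlier proof of Theorem~\ref{thm:main} that we know of occupies Sections~3--8 of~\cite{CNR24}. It extends Rothvoss' argument to graphs with variable local scales, compresses the space onto a hierarchy of nets, and cuts it by random strips of many widths. It then deletes points according to a weighted fractional matching, applies the minimax theorem, and mixes a sequence of the resulting distributions. None of these steps occurs below. We instead prove the following rounding theorem directly.

\begin{theorem}\label{thm:rounding}
Let $(\MM,d)$ be a finite metric space with a nondegenerate measure $\mu$. Suppose that $r>0$ and $\psi:\MM\to S^{n-1}$ satisfy
\begin{equation}\label{eq:near}
\forall x,y\in\MM,\qquad d(x,y)\le7r\implies\|\psi(x)-\psi(y)\|\le\frac1{12}.
\end{equation}
Then there is a random nonempty subset $\cZ$ of $\MM$ such that for all $0<\lambda\le1$ and all $x,y\in\MM$ with $\|\psi(x)-\psi(y)\|\ge1$,
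\begin{equation}\label{eq:rounding}
\prob\big[x\in\cZ\quad\text{and}\quad d(y,\cZ)>\lambda r\big]\ge\frac{e^{-13}}{10}\left(\frac{\mu(B(y,7r))}{\mu(B(y,r))}\right)^{-\lambda^2}.
\end{equation}
\end{theorem}

\subsection{Centered Gaussian maxima}\label{sec:idea}
Here is the idea behind Theorem~\ref{thm:rounding}, whose proof is in Section~\ref{sec:rounding}. Take $r=1$, let $g$ be a standard Gaussian vector, and put $G_z=\langle g,\psi(z)\rangle$. Consider the average
\[
\int_1^2\max_{z\in B(x,t)}G_z\ud t.
\]
Moving $x$ by $\lambda$ can be compensated by shifting $t$ by $\lambda$, and such a shift affects the integral only at its two ends. The average therefore changes by at most $\lambda$ times the oscillation of $G$ near $x$. If there are $N$ points nearby, then this oscillation is typically $O(\sqrt{\log N})$. The drawback is that the average can be much larger than $G_x$. By Gaussian concentration, however, the excess is almost deterministic, so we \emph{subtract the expectation}. This costs little regularity, because the expectation is itself an average of slowly varying functions of $x$.

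To replace $N$ by a ratio of measures, we maximize over probability measures rather than over points. These measures are supported on an outer ball, and their densities are bounded by the reciprocal of the mass of an inner ball. As $t$ increases, the outer ball grows and the inner ball shrinks, so a motion of $x$ is still compensated by a shift of $t$.

The closest antecedent is~\cite{Rot16}. The three parts of Lemma~\ref{lem:F} below are analogues of Lemmas~10--12 there, which are also the starting point of~\cite{CNR24}. In those works the maxima serve to analyze a matching, whereas here their centered averages define the random set. The cancellation of two shifted integrals in Lemma~\ref{lem:shift} is of the kind used by Mendel and Naor~\cite{MN07} to analyze the random partitions of~\cite{CKR05}. Maximizing over measures of bounded density is familiar as the dual description of the conditional value-at-risk~\cite{RU00}.

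\subsection{From Theorem~\ref{thm:rounding} to Theorem~\ref{thm:general}}
Quasisymmetry is needed only to produce the map $\psi$.

\begin{prop}\label{prop:sphere}
Let $0<s,\e\le1/2$, $\tau>0$ and $r=s^{11/\e}\tau$. If $(\MM,d)$ is a finite $(s,\e)$-quasisymmetrically Hilbertian metric space, then for some $n\in\N$ there is $\psi:\MM\to S^{n-1}$ that satisfies~\eqref{eq:near} and
\begin{equation}\label{eq:far}
\forall x,y\in\MM,\qquad d(x,y)\ge\tau\implies\|\psi(x)-\psi(y)\|\ge1.
\end{equation}
\end{prop}

Theorem~\ref{thm:general} is Theorem~\ref{thm:rounding} applied to this $\psi$, with $r=\beta\tau$.

We prove Proposition~\ref{prop:sphere} in Section~\ref{sec:sphere}. Two ideas in that proof are taken from \cite[Section~6]{CNR24}: iterating~\eqref{eq:qs} within discretely connected components, in the manner of~\cite{TV80}, and the local scale~\eqref{eq:Lambda}. We then normalize this scale by a mixture of Schoenberg's Gaussian kernels~\cite{Sch38}. Such kernels were used with a fixed scale in~\cite{MN04}, and versions with a variable scale are common in spatial statistics~\cite{PS06}.

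\section{Proof of Theorem~\ref{thm:rounding}}\label{sec:rounding}

Let $g$ be a standard Gaussian vector in $\R^n$. The Gaussian concentration inequality (see \cite[Theorem~5.6]{BLM13}) states that if $\Phi:\R^n\to\R$ is $L$-Lipschitz, then
\begin{equation}\label{eq:concentration}
\forall u>0,\qquad\prob\big[\Phi(g)-\E\Phi(g)>u\big]\le e^{-\frac{u^2}{2L^2}}.
\end{equation}

Rescale $d$ so that $r=1$, and write
\[
\delta\eqdef\frac1{12},\qquad G_x\eqdef\langle g,\psi(x)\rangle,\qquad V(x)\eqdef\frac{\mu(B(x,7))}{\mu(B(x,1))}.
\]
For $x\in\MM$ and $0\le t\le3$, let $\cP_x(t)$ be the set of probability measures $\nu$ that are supported in $B(x,4+t)$ and satisfy
\[
\forall z\in\MM,\qquad\nu(z)\le\frac{\mu(z)}{\mu(B(x,4-t))}.
\]
This set is compact, and it contains the normalized restriction of $\mu$ to $B(x,4)$. Define
\[
F_x(t)\eqdef\max_{\nu\in\cP_x(t)}\sum_{z\in\MM}\nu(z)G_z\qquad\text{and}\qquad m_x(t)\eqdef\E\big[F_x(t)\big].
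\]

\begin{lemma}\label{lem:F}
The following hold for all $x,y\in\MM$ and $t,t'\in[0,3]$.
\begin{enumerate}[(a)]
\item If $d(x,y)\le t'-t$, then $F_x(t)\le F_y(t')$, and hence $m_x(t)\le m_y(t')$.
\item $F_x(t)-G_x$ is a $\delta$-Lipschitz function of $g$.
\item $0\le m_x(t)\le\delta\sqrt{2\log V(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the triangle inequality, $B(x,4+t)\subseteq B(y,4+t')$ and $B(x,4-t)\supseteq B(y,4-t')$. Hence $\cP_x(t)\subseteq\cP_y(t')$.

(b) $F_x(t)-G_x$ is the maximum over $\nu\in\cP_x(t)$ of $\big\langle g,\sum_z\nu(z)(\psi(z)-\psi(x))\big\rangle$. Each $\nu$ is supported in $B(x,7)$, so by~\eqref{eq:near} the second vector has norm at most $\delta$.

(c) A maximum of centered random variables has nonnegative expectation. For the upper bound, let $\theta>0$. By the convexity of the exponential,
\[
e^{\theta(F_x(t)-G_x)}\le\max_{\nu\in\cP_x(t)}\sum_{z\in\MM}\nu(z)e^{\theta(G_z-G_x)}\le\frac1{\mu(B(x,1))}\sum_{z\in B(x,7)}\mu(z)e^{\theta(G_z-G_x)}.
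\]
In the last sum, each $G_z-G_x$ is a centered Gaussian of variance at most $\delta^2$. Taking expectations and using Jensen's inequality gives $e^{\theta m_x(t)}\le V(x)e^{\theta^2\delta^2/2}$. Therefore
\[
m_x(t)\le\inf_{\theta>0}\left(\frac{\log V(x)}{\theta}+\frac{\theta\delta^2}{2}\right)=\delta\sqrt{2\log V(x)}.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:F}(a), $F_x(t)$ and $m_x(t)$ are nondecreasing in $t$. For $0\le a\le1$ we may thus define
\begin{equation}\label{eq:Z}
H_x(a)\eqdef\int_a^{a+1}\big(F_x(t)-m_x(t)\big)\ud t,\qquad\text{and}\qquad\cZ\eqdef\big\{z\in\MM:\ H_z(1)\le0\big\}.
\end{equation}
If the latter set is empty, then we put $\cZ=\MM$ instead. The random variable $H_x(a)-G_x$ has mean zero, and by Lemma~\ref{lem:F}(b) it is a $\delta$-Lipschitz function of $g$. So~\eqref{eq:concentration} gives, for both choices of sign,
\begin{equation}\label{eq:error}
\forall u>0,\qquad\prob\big[\pm(H_x(a)-G_x)>u\big]\le e^{-72u^2}.
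\end{equation}

The next lemma bounds $H_z(1)$ from below on a whole ball by a single random variable.

\begin{lemma}\label{lem:shift}
If $0<\lambda\le1$ and $z\in B(y,\lambda)$, then for every value of $g$,
\[
H_z(1)\ge H_y(1-\lambda)-\lambda\delta\sqrt{8\log V(y)}.
\]
\end{lemma}

\begin{proof}
For $1\le t\le2$, Lemma~\ref{lem:F}(a) gives $F_z(t)\ge F_y(t-\lambda)$ and $m_z(t)\le m_y(t+\lambda)$. Hence
\begin{align*}
H_z(1)&\ge H_y(1-\lambda)+\int_{1-\lambda}^{2-\lambda}m_y(t)\ud t-\int_{1+\lambda}^{2+\lambda}m_y(t)\ud t\\
&=H_y(1-\lambda)+\int_{1-\lambda}^{1+\lambda}m_y(t)\ud t-\int_{2-\lambda}^{2+\lambda}m_y(t)\ud t.
\end{align*}
By Lemma~\ref{lem:F}(c), the first integral in the last line is nonnegative, and the second is at most $2\lambda\delta\sqrt{2\log V(y)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Fix $0<\lambda\le1$ and $x,y\in\MM$ with $\|\psi(x)-\psi(y)\|\ge1$. Put
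\[
u\eqdef\max\Big\{1,\ \lambda\delta\sqrt{8\log V(y)}\Big\}.
\]
Suppose that
\begin{equation}\label{eq:good}
G_x<-u,\qquad G_y>2u,\qquad H_x(1)-G_x\le u,\qquad H_y(1-\lambda)-G_y\ge-u.
\end{equation}
Then $H_x(1)<0$, so the set in~\eqref{eq:Z} is nonempty and contains $x$. Also $H_y(1-\lambda)>u$, so by Lemma~\ref{lem:shift} we have $H_z(1)>0$ for every $z\in B(y,\lambda)$. Thus~\eqref{eq:good} implies that $x\in\cZ$ and $d(y,\cZ)>\lambda$.

It remains to estimate the probability of~\eqref{eq:good}. Since $\psi(x)$ and $\psi(y)$ are unit vectors, the centered Gaussians $S=G_y+G_x$ and $T=G_y-G_x$ are independent. The variance of $S$ is at most $4$, and that of $T$ is at least $1$. The first two conditions in~\eqref{eq:good} hold whenever $0\le S\le2u$ and $T>4u$. Writing $\gamma$ for the standard Gaussian measure on $\R$ and using $u\ge1$, we see that this has probability at least
\[
\gamma\big([0,1]\big)\cdot\gamma\big([4u,5u]\big)\ge\frac13\cdot\frac{u}{\sqrt{2\pi}}e^{-\frac{25}{2}u^2}\ge\frac19e^{-13u^2}.
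\]
By~\eqref{eq:error}, each of the last two conditions in~\eqref{eq:good} fails with probability at most $e^{-72u^2}$. Hence~\eqref{eq:good} has probability at least
\[
\frac19e^{-13u^2}-2e^{-72u^2}\ge\frac1{10}e^{-13u^2}.
\]
Finally, $13u^2\le13+\frac{104}{144}\lambda^2\log V(y)\le13+\lambda^2\log V(y)$, which proves~\eqref{eq:rounding}.
\end{proof}

\section{From quasisymmetry to a spherical map}\label{sec:sphere}

In this section we prove Proposition~\ref{prop:sphere}. Fix $\f$ as in Definition~\ref{def:qs}. As $\MM$ is finite, we may assume that $\f$ takes values in a finite-dimensional Euclidean space. Write
\[
D(x,y)\eqdef\|\f(x)-\f(y)\|\qquad\text{and}\qquad\rho\eqdef7r.
\]

Call a sequence of points a \emph{path} if its consecutive terms are at distance at most $\rho$, and partition $\MM$ into the classes of points that can be joined by paths. It suffices to construct $\psi$ on each class separately. Indeed, we can then place different classes in orthogonal subspaces. Two points in different classes satisfy $d(x,y)>\rho$ and $\|\psi(x)-\psi(y)\|=\sqrt2$, so they violate neither~\eqref{eq:near} nor~\eqref{eq:far}. We therefore assume that any two points of $\MM$ are joined by a path. We also assume that the diameter of $\MM$ is at least $\tau$, since otherwise a constant map works.

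\begin{lemma}\label{lem:iterate}
If $d(x,y)\le\rho$ and $d(x,w)\ge\tau/2$, then $D(x,y)\le D(x,w)/30$.
\end{lemma}

\begin{proof}
Put $k=\lceil4/\e\rceil$ and $\rho_j=(2/s)^j\rho$. As $s,\e\le1/2$, we have $2k+3\le11/\e$ and $\rho_k\le s^{-2k-3}r\le\tau$. Fix a path from $x$ to $w$, and set $z_0=y$ and $z_k=w$. For $0<j<k$, let $z_j$ be the first point on the path with $d(x,z_j)\ge\rho_j/2$. It exists because $d(x,w)\ge\rho_k/2$, and being first, it satisfies $d(x,z_j)\le\rho_j/2+\rho\le\rho_j$. Thus, for every $1\le j\le k$,
\[
d(x,z_{j-1})\le\rho_{j-1}=\frac{s\rho_j}{2}\le s\,d(x,z_j).
\]
Applying~\eqref{eq:qs} $k$ times gives $D(x,y)\le(1-\e)^kD(x,w)\le e^{-4}D(x,w)\le D(x,w)/30$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
For $x\in\MM$ define
\begin{equation}\label{eq:Lambda}
\Lambda(x)\eqdef\min_{\substack{v,w\in\MM\\ d(v,w)\ge\tau}}\max\big\{D(x,v),D(x,w)\big\}.
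\end{equation}
This is positive because $\f$ is injective. All $x,y\in\MM$ satisfy:
\begin{enumerate}[(i)]
\item $|\Lambda(x)-\Lambda(y)|\le D(x,y)$, by the triangle inequality for $D$.
\item If $d(x,y)\le\rho$, then $D(x,y)\le\Lambda(x)/30$. This follows from Lemma~\ref{lem:iterate}, since one of the points $v,w$ in~\eqref{eq:Lambda} is at distance at least $\tau/2$ from $x$.
\item If $d(x,y)\ge\tau$, then $\Lambda(x),\Lambda(y)\le D(x,y)$, as seen by taking $(v,w)=(x,y)$.
\end{enumerate}

Consider the kernel
\[
K(x,y)\eqdef\frac{2\Lambda(x)\Lambda(y)}{\Lambda(x)^2+\Lambda(y)^2+2D(x,y)^2}
=2\int_0^\infty\Lambda(x)e^{-t\Lambda(x)^2}\cdot\Lambda(y)e^{-t\Lambda(y)^2}\cdot e^{-2tD(x,y)^2}\ud t.
\]
If $g$ is a standard Gaussian vector in the target of $\f$, then
\[
e^{-2tD(x,y)^2}=\E\Big[e^{2i\sqrt t\langle g,\f(x)\rangle}\,\overline{e^{2i\sqrt t\langle g,\f(y)\rangle}}\Big].
\]
So each integrand is a positive semidefinite kernel on $\MM$, and hence so is $K$. Since $K(x,x)=1$, there is $\psi:\MM\to S^{|\MM|-1}$ with $\langle\psi(x),\psi(y)\rangle=K(x,y)$. In particular, $\|\psi(x)-\psi(y)\|^2=2-2K(x,y)$.

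If $d(x,y)\le\rho$, then by (i) and (ii),
\[
\|\psi(x)-\psi(y)\|^2=2\,\frac{(\Lambda(x)-\Lambda(y))^2+2D(x,y)^2}{\Lambda(x)^2+\Lambda(y)^2+2D(x,y)^2}\le\frac{6D(x,y)^2}{\Lambda(x)^2}\le\frac1{150}<\frac1{12^2},
\]
which is~\eqref{eq:near}. If $d(x,y)\ge\tau$, then by (iii) the denominator of $K(x,y)$ is at least $4\Lambda(x)\Lambda(y)$. Hence $K(x,y)\le1/2$, which is~\eqref{eq:far}.
\end{proof}

This completes the proofs of Theorem~\ref{thm:general} and Theorem~\ref{thm:main}.

\end{document}
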